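\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EX}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\ii}{\mathbf i}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{NTA domains never attain the limiting Bourgain constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no NTA domain, and in particular no Wolff snowflake, has a harmonic measure of the least possible codimension. More precisely, for all $n$ and $M$ there is $N$ such that the codimension of harmonic measure on $M$-NTA domains of $\R^n$ exceeds Bourgain's constant $b_N$ by a definite amount. Thus, if $b_n$ is attained by an NTA domain, then $b_N<b_n$ for some $N$. On the other hand, NTA domains come arbitrarily close to $b_n$ in every dimension.
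\end{abstract}

\maketitle

\section{Introduction}

How small can the codimension of harmonic measure be, and which domains make it smallest? Let $\Omega\subset\R^n$ be a bounded domain with harmonic measure $\omega_\Omega$, and let $\dim_\HH\omega_\Omega$ be the least Hausdorff dimension of a Borel set of full measure. The excess of $\Omega$, Wolff's constant and Bourgain's constant are
$$
w_\Omega\coloneqq\dim_\HH\omega_\Omega-(n-1),\qquad w_n\coloneqq\sup_{\Omega\subset\R^n}w_\Omega,\qquad b_n\coloneqq1-w_n.
$$
Cylinders show that $b_{n+1}\leq b_n$. Hence $b_\infty\coloneqq\lim_n b_n$ is the infimum of the codimension of harmonic measure over all domains in all dimensions.

We study these constants for the nontangentially accessible (NTA) domains of Jerison and Kenig \cite{JK}. Write $\delta=\dist(\cdot,\partial\Omega)$. We say that $\Omega$ is $M$-NTA if there is $r_0>0$ such that
\begin{itemize}
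\item for $\xi\in\partial\Omega$ and $r<r_0$, both $B(\xi,r)\cap\Omega$ and $B(\xi,r)\setminus\overline\Omega$ contain a ball of radius $r/M$;
\item any $x,x'\in\Omega$ with $|x-x'|<r_0$ are joined by a chain of at most $M\log(2+|x-x'|/\min\{\delta(x),\delta(x')\})$ balls $B(p,\delta(p)/2)$, $p\in\Omega$.
\end{itemize}
For unbounded domains we require $r_0=\infty$.

In the plane $w_2=0$, by the theorem of Jones and Wolff \cite{JW}, and every simply connected domain is extremal, by Makarov's theorem \cite{Mak}. For $n\geq3$, Bourgain \cite{Bou} proved that $w_n<1$, and Wolff \cite{Wol} proved that $w_n>0$ by means of his snowflakes, which are NTA domains (see also \cite{LVV}). It was expected for a long time that $b_n=1/(n-1)$, see \cite{Bis,ABG}. This has just been disproved by Colbrook and Sadeghi \cite{CS}, who showed that $w_3<4/49$ and $w_n<e^{-2}$, and by Badger and Jain \cite{BJ}, who obtained $b_\infty>1-e^{-2}$. The former also proved that complements of self-similar Cantor sets have excess arbitrarily close to $w_n$, and the latter that $w_n$ is the maximum of a variational problem on blow-ups. For the packing dimension there is no gap at all, as Guill\'en-Mola \cite{GM} showed.

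These works leave open what extremal domains look like, and whether extra dimensions help once $n\geq3$. The second question is raised by Albert, Badger and Genschaw \cite[Section 2]{ABG}. Their Challenge 5 asks for a procedure that turns a given domain into one with larger excess in the next dimension. The difficult case is that of a domain which is already extremal in its own dimension, since nothing is known about its shape or about the value of its excess. We show that every NTA domain, extremal or not, can be improved if enough dimensions are added.

\begin{theorem}\label{thm:main}
For all $n\geq2$ and $M\geq2$ there exist $N>n$ and $\varepsilon>0$ such that every bounded $M$-NTA domain $\Omega\subset\R^n$ satisfies
$$
\dim_\HH\omega_\Omega\leq n-b_N-\varepsilon.
$$
\end{theorem}

The reason is not that NTA domains are far from extremal.

\begin{theorem}\label{thm:approx}
For every $n\geq2$, the supremum of $\dim_\HH\omega_\Omega$ over the bounded NTA domains $\Omega\subset\R^n$ equals $n-b_n$.
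\end{theorem}

\begin{corollary}
The infimum of the codimension of harmonic measure over all bounded NTA domains in all dimensions is $b_\infty$, and it is not attained. If $b_n$ is attained by a bounded NTA domain, then $b_N<b_n$ for some $N$. In particular, either the sequence $(b_n)$ takes infinitely many values, or for all large $n$ no NTA domain is extremal in $\R^n$.
\end{corollary}

We do not prove that $b_{n+1}<b_n$, nor that $(b_n)$ takes infinitely many values: the argument needs room in the exterior of the domain, and it says nothing about an extremal Cantor set. Also, $N$ is large, so the step from $n$ to $n+1$ in Challenge 5 remains open.

The proof is based on the following effect. Suppose that a ball $B^*\subset\R^n$ of radius $\sqrt m$ touches a domain $D$ from the outside at a point $\xi$. Connect $D\times\R^m$ to the empty room $B^*\times B(0,3m)$ by a window of unit width around $\{\xi\}\times\{|y|=m\}$. At the window, the radial part of Brownian motion in $\R^m$ has a drift of order one, so the disturbance caused by the window is bounded independently of $m$. A path that enters the room survives for time $m$ with probability about $m^{-1/2}$. By then $|y|$ has grown by a fixed factor, and the density of harmonic measure has dropped by a factor $e^{-cm}$. So the window produces entropy of order $\sqrt m$ per unit of mass, at a bounded cost.

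A Brownian path is very unlikely to meet such a window at any given scale, and it has to wait for a huge number of scales. If $D$ is extremal, waiting costs nothing. Indeed, we show that after a blow-up the function $\log(g/\delta^{1+w_n})$, where $g$ is the Green function, is within a bounded distance of a harmonic function. Finally, we iterate the resulting pattern in a self-similar way. This costs only $O(\log m)$ per generation, which is less than the gain.

Iterating a pattern with favorable entropy goes back to Carleson \cite{Car} and Wolff \cite{Wol}, and it is also the basis of \cite[Theorem 1.3]{CS}. What we need in addition is the logarithmic dependence on the dimension. Blow-ups of Green functions are used as in \cite{KT,BJ}, and our harmonic function plays the role of a sub-action in ergodic optimization \cite{Jen}. That attaching cavities can raise the dimension was observed numerically in \cite{GLFS}.

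Section \ref{sec:construction} contains the self-similar construction, Section \ref{sec:blowup} the blow-up, and Section \ref{sec:windows} the windows. Both theorems are proved in Section \ref{sec:proof}.

\subsection*{Notation}

The symbols $\lesssim$ and $\approx$ hide positive constants, whose dependence is specified in each section, and $|E|$ is the Lebesgue measure of $E$. We denote by $X_t$ Brownian motion with generator $\Delta$, and by $\PR_z$ and $\EX_z$ probability and expectation when $X_0=z$. Green functions are extended by zero. Recall that $\dim_\HH\omega$ is the essential supremum of the lower local dimension $\liminf_{r\to0}\log\omega(B(\xi,r))/\log r$.

\section{Construction of the new domain}\label{sec:construction}

Let $N\geq3$, $0<w\leq1$ and $0<\theta\leq1/N$. Consider a compact set $E$ and open convex sets $U,V$ with $E\subset U\subset V\subset\R^N$. Let $u(z)$ be the probability that Brownian motion from $z$ reaches $\partial V$ before $E$, and set
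$$
F\coloneqq\log u-(1+w)\log\dist(\cdot,E).
$$
We call $(E,U,V)$ a \emph{$\theta$-configuration} if
\begin{itemize}
\item $\dist(U,\partial V)\geq\theta$, and $u\geq\theta$ in $V\setminus U$;
\item $V$ lies in a cube $Q$ with side length in $[1,1/\theta]$ such that $|E|\geq\theta|Q|$.
\end{itemize}
A stopping time $\tau$ is \emph{$r$-admissible} if it is at most the exit time of $V$ and $\dist(X_t,E)\geq r$ for all $t\leq\tau$.

\begin{proposition}\label{prop:iterate}
Let $(E,U,V)$ be a $\theta$-configuration and let $r>0$. Suppose that for every $z\in\partial U$ there is an $r$-admissible stopping time $\tau$ with
$$
\EX_zF(X_\tau)\leq-200\log(1/\theta).
$$
Then there is a bounded NTA domain $\Omega\subset\R^N$ with $w_\Omega>w$.
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} Replace $E$ by a compact neighborhood with smooth boundary, and fill in the bounded components of its complement. If the neighborhood is small enough, then $u\geq\theta/2$ in $V\setminus U$, and $F(X_\tau)$ increases by at most $2\log2$. Rescale so that $Q=(0,1)^N$, which increases $F$ by at most $2\log(1/\theta)$. Finally, replace $\theta$ by $\theta^5$. We now have a $\theta$-configuration with $\theta\leq1/100$, and
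\begin{equation}\label{eq:hyp}
\EX_z\Phi(X_\tau)\leq-10\quad\text{for }z\in\partial U,\qquad\text{where }\Phi\coloneqq F+22\log(1/\theta).
\end{equation}
In this proof $\delta=\dist(\cdot,E)$. As $\delta\leq\sqrt N$, we have $\Phi>3$ in $V\setminus U$. Numerical constants below are absolute, while $c$, $C$ and the implicit constants may depend on the configuration. By Hopf's lemma $u\approx\delta$, so
\begin{equation}\label{eq:hopf}
\Phi=-w\log u+O(1)=w\log(1/\delta)+O(1)\quad\text{in }V\setminus E.
\end{equation}

\emph{Step 2: an obstacle problem.} Let $Z$ be the supremum of the subharmonic functions in $V\setminus E$ that are at most $\Phi$ and have nonpositive upper limits on $\partial V$. For large $C$, the function $-w\log u-C(1-u)$ is one of them. As usual for a continuous obstacle \cite[Chapters 8 and 9]{HKM}, $Z$ is continuous, subharmonic, and harmonic outside the contact set $S\coloneqq\{Z=\Phi\}$. By \eqref{eq:hyp} and optional stopping, $Z\leq-10$ on $\partial U$, and so $Z\leq0$ in $V\setminus U$. Thus $S\subset U$, and $Z$ is bounded below, tends to $0$ at $\partial V$ and tends to $+\infty$ at $\partial E$.

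For $x\in S$ let $B_x\coloneqq B(x,\theta^6\delta(x))$. We claim that
\begin{equation}\label{eq:contact}
|Z-Z(x)|\leq3\quad\text{and}\quad\Phi-Z\leq3\quad\text{in }\overline{B_x}.
\end{equation}
The function $u$ is positive and harmonic in $B(x,\theta^2\delta(x))$. Hence $|\nabla\log u|\leq2N/(\theta^2\delta(x))$ in $B\coloneqq B(x,\theta^4\delta(x))$, and both $\log u$ and $\Phi$ oscillate by at most $1$ in $B$. The function $W\coloneqq\sup_B\Phi-Z$ is nonnegative and superharmonic in $B$, it is harmonic where $W>1$, and $W(x)\leq1$. So $(W-1)_+$ is subharmonic, with average at most $1$ on $B$. Therefore $(W-1)_+\leq(1-\theta^2)^{-N}\leq2$ in $\overline{B_x}$, which gives \eqref{eq:contact}. In particular, $E\cup\bigcup_{x\in S}\overline{B_x}$ is a compact subset of $U$.

\emph{Step 3: the set $K$.} Consider the maximal open dyadic cubes whose side length is at most $\theta^{10}$ times their distance to $E$. Those that meet $B_x$ have side length between $\theta^{10}\delta(x)/4$ and $2\theta^{10}\delta(x)$. Let $\{Q_i\}$ be the ones contained in some $B_x$, and let $f_i$ be the homothety from $Q$ onto $Q_i$, with ratio $r_i$. For a word $\ii=i_1\cdots i_k$, $k\geq0$, write $f_\ii=f_{i_1}\circ\dots\circ f_{i_k}$ and $r_\ii=r_{i_1}\cdots r_{i_k}$. We define
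$$
\Omega\coloneqq V\setminus K,\qquad\text{where }K\coloneqq\overline{\textstyle\bigcup_\ii f_\ii(E)}=E\cup\textstyle\bigcup_if_i(K).
$$

Brownian motion from $x\in S$ hits $K$ before leaving $B_x$ with probability at least $1/2$. To see this, let $t=\theta^{16}\delta(x)^2$ and $x'\in\frac12B_x$. Under $\PR_{x'}$, the point $X_t$ lies in $B(x',2\sqrt{Nt})$ with probability at least $1/2$. The maximal cubes meeting this ball are among the $Q_i$, and the Gaussian density varies by a factor at most $2$ on each of them. Since $|f_i(E)|\geq\theta|Q_i|$, we get $\PR_{x'}(X_t\in K)\geq\theta/4$. Let $k=\lceil8/\theta\rceil$. A path from $x$ stays in $\frac12B_x\setminus K$ up to time $kt$ with probability at most $(1-\theta/4)^k\leq e^{-2}$. By Doob's inequality, it leaves $\frac12B_x$ by that time with probability at most $72\theta^2$. This proves the assertion.

Now start at $z\in\partial U$, and let $\zeta$ be the exit time of $\Omega$. Each time the path reaches a point $x\in S$, call its piece up to the exit from $B_x$ an attempt, and then wait for the next visit to $S$. The expected number of attempts begun before $\zeta$ is at most $2$. During an attempt $Z$ increases by at most $3$. Between attempts $Z(X_t)$ is a local martingale that is bounded below. By Fatou's lemma, $\EX_zZ(X_\zeta)\leq Z(z)+6\leq-4$. In particular, $X_\zeta\notin E$ almost surely. Put
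$$
\lambda_i\coloneqq\sup_{Q_i}u,\qquad\gamma_i\coloneqq\log(\lambda_i/r_i^{1+w}).
$$
In $Q_i$ we have $\gamma_i\leq F+1+2\log(8\theta^{-10})\leq\Phi\leq Z+3$. Since $Z=0$ on $\partial V$,
\begin{equation}\label{eq:drift}
\sum_i\gamma_i\,\PR_z\big(X_\zeta\in f_i(K)\big)\leq-1\quad\text{for all }z\in\partial U.
\end{equation}

\emph{Step 4: the dimension.} Let $G$ and $\omega$ be the Green function and the harmonic measure of $\Omega$ with pole $p\in\partial U$. Note that $K\cap f_\ii(V)=f_\ii(K)\supset f_\ii(E)$. The maximum principle gives $\sup_{Q_j}G\lesssim\lambda_j$, and $\sup_{f_{\ii j}(V)}G\leq\lambda_j\sup_{f_\ii(V)}G$ for every nonempty word $\ii$. Testing $\Delta G$ against a cutoff function, we obtain
\begin{equation}\label{eq:cylinder}
\omega(f_\ii(K))\lesssim r_\ii^{N-2}\lambda_{i_1}\cdots\lambda_{i_k}=r_\ii^{N-1+w}\exp(\gamma_{i_1}+\dots+\gamma_{i_k}).
\end{equation}
Splitting the path into excursions from $f_\ii(\partial U)$ to $f_\ii(\partial V)$, we find a finite measure $\nu_\ii$ on $\partial U$ such that
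$$
\omega(f_\ii(A))=\int\PR_z(X_\zeta\in A)\,d\nu_\ii(z)\quad\text{for all Borel sets }A\subset K.
$$
Hence $\omega$-almost every $\xi\in K$ has an infinite address $i_1i_2\cdots$. By \eqref{eq:drift}, the conditional mean of $\gamma_{i_{k+1}}$ given $i_1,\dots,i_k$ is at most $-1$. By Harnack's inequality on $\partial U$, the conditional law of $i_{k+1}$ is at most $C$ times the law of $i_1$. Under the latter, $|\gamma_i|$ and $\log(1/r_i)$ are integrable, by \eqref{eq:hopf} and \eqref{eq:drift}. The strong law of large numbers for martingales, with the same truncation as for independent variables, now shows that almost surely, for large $k$,
$$
\gamma_{i_1}+\dots+\gamma_{i_k}\leq-k/2,\qquad\log(1/r_{i_1\cdots i_k})\leq Ck,\qquad\log(1/r_{i_k})=o(k).
$$
Moreover, $K\cap B(\xi,cr_\ii)\subset f_\ii(K)$ for $\xi\in f_\ii(K)$. By \eqref{eq:cylinder}, the lower local dimension of $\omega$ is at least $N-1+w+1/(2C)$ almost everywhere on $K$. As $\omega(K)>0$, we have $w_\Omega>w$.

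\emph{Step 5: $\Omega$ is NTA.} Let $\Lambda\coloneqq\overline Q\setminus(E\cup\bigcup_iQ_i)$. Every point of $\Omega$ lies in some $f_\ii(\Lambda)$, and there $\dist(\cdot,K)\approx\dist(\cdot,f_\ii(E))$. The complement of $E$ is a smooth domain, and a path crossing the Whitney cube $Q_j$ can be diverted along $\partial Q_j$. So the chain condition holds for two points of the same set $f_\ii(\Lambda)$. In particular, $O(\log(1/r_j))$ balls suffice to go from $f_{\ii j}(\partial Q)$ to $f_\ii(\partial Q)$, and these numbers add up along a word. Two general points are joined by climbing to their longest common word $\ii$. This chain has the required length, because $x\in f_{\ii j}(Q)$ and $x'\notin f_{\ii j}(Q)$ imply $|x-x'|+\dist(x,K)\gtrsim r_{\ii j}$.

Finally, given $\xi\in\partial K$ and a small $t>0$, take the longest word with $\xi\in f_\ii(K)$ and $r_\ii\geq t$. Then $\dist(\xi,f_\ii(\partial E))\lesssim t$. So $B(\xi,Ct)$ contains a ball of radius $ct$ inside $f_\ii(E)$, and a point of $f_\ii(\Lambda)$ at distance at least $ct$ from $K$.
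\end{proof}

\section{Blow-ups of nearly extremal NTA domains}\label{sec:blowup}

We use the following properties of NTA domains at scales below $r_0$, see \cite{JK,KT}.
\begin{itemize}
\item There is $A_0=A_0(n,M)$ such that Brownian motion from $x$ leaves $B(x,A_0\delta(x))$ before $\Omega$ with probability at most $1/2$.
\item Far from the pole, $\omega(B(x,2\delta(x)))\approx\delta(x)^{n-2}G(x)$, and $\omega$ is doubling.
\item (Boundary Harnack principle.) If two positive harmonic functions vanish on $\partial\Omega\cap B(\xi,r)$, then their quotient is comparable to a constant in $\Omega\cap B(\xi,r/C)$ and extends continuously to the boundary. This also holds for symmetric uniformly elliptic operators in divergence form \cite{CFMS,GSC}.
\item Given $\xi\in\partial\Omega$, the positive harmonic functions that vanish on $\partial\Omega\setminus\{\xi\}$ and are bounded away from $\xi$ are proportional.
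\end{itemize}
In this section constants depend only on $n$ and $M$, unless indicated.

\begin{proposition}\label{prop:blowup}
Let $n\geq3$ and $w=w_n$. Suppose that there are bounded $M$-NTA domains $\Omega_k\subset\R^n$ with $w_{\Omega_k}\to w$. Then there exist an unbounded NTA domain $D\subset\R^n$, a positive harmonic function $g$ in $D$ vanishing on $\partial D$, and a harmonic function $h$ in $D$ such that
\begin{equation}\label{eq:balanced}
\big|\log g-(1+w)\log\dist(\cdot,\partial D)-h\big|\leq C\quad\text{in }D.
\end{equation}
\end{proposition}

We first recall a fact on optimal stopping. Let $O$ be a bounded regular open set, let $F\in C(\overline O)\cap C^2(O)$, and define the \emph{gain}
$$
v(x)\coloneqq\sup_\tau\EX_x[F(x)-F(X_\tau)]\geq0,
$$
where $\tau$ is at most the exit time of $O$. Then $F-v$ solves the obstacle problem: it is continuous, subharmonic, and harmonic where $v>0$. If $|\Delta F|\leq a$ in a ball, then also $|\Delta v|\leq a$ there. Indeed, $\Delta v\leq\Delta F$, and $v+a|x|^2/(2n)$ has the local sub-mean value property both where $v>0$ and where $v=0$. Consequently, $v$ satisfies Harnack's inequality up to an additive error $CaR^2$, where $R$ is the radius of the ball.

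\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Fix $\Omega=\Omega_k$. Let $g$ be smooth and positive in $\Omega$ and equal to the Green function near $\partial\Omega$. Let $\varrho\approx\delta$ be a regularized distance, and put $F=\log g-(1+w)\log\varrho$. Near $\partial\Omega$ we have $|\Delta F|\lesssim\delta^{-2}$. Let $v_r$ be the gain of $F$ in $\Omega\cap\{\delta>r\}$, extended by zero. It increases as $r\downarrow0$.

\emph{Step 1: the local gain is bounded.} We claim that, if $\delta(x)$ is small enough,
\begin{equation}\label{eq:local}
\EX_x[F(x)-F(X_\tau)]\leq C
\end{equation}
whenever $\tau$ is at most the exit time of $B(x,A_0\delta(x))\cap\{\delta>r\}$ for some $r>0$. Rescale so that $x=0$ and $\delta(x)=1$. For a large constant $R$, take
$$
E=\overline{B(0,R)}\setminus\Omega,\qquad U=B(0,2R),\qquad V=B(0,3R).
$$
This is a $\theta$-configuration with $\theta\approx1$. Let $F'$ be its function from Section \ref{sec:construction}, with the distance regularized. By the boundary Harnack principle, $F'-F$ has bounded oscillation in $\Omega\cap B(0,A_0)$. By the NTA conditions, $0$ is joined to each point of $\partial U$ by a curve in $\overline U$ of bounded length that stays at distance $\gtrsim1$ from $E$. We may assume that $r$ is much smaller than this distance. Let $v'$ be the gain of $F'$ in the component of $V\cap\{\dist(\cdot,E)>r\}$ that contains $\partial U$. No domain in $\R^n$ has excess greater than $w$, so Proposition \ref{prop:iterate} gives $\min_{\partial U}v'\leq C$. Harnack's inequality along the curve gives $v'(0)\leq C$, and \eqref{eq:local} follows.

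\emph{Step 2: the gain is bounded.} By \eqref{eq:local} and the strong Markov property, there is $\delta_0=\delta_0(\Omega)$ such that
\begin{equation}\label{eq:half}
v_r(x)\leq C+\tfrac12\sup\{v_r(x'):|x'-x|\leq A_0\delta(x)\}\quad\text{if }\delta(x)\leq\delta_0.
\end{equation}
Since $F$ is bounded on $\{\delta\geq\delta_0\}$, we also have $\sup v_r\leq C_\Omega+\sup_{\{\delta\leq\delta_0\}}v_r$. So $v_r$ is bounded uniformly in $r$. Let $v=\lim_{r\to0}v_r$. Using \eqref{eq:half} again, $\limsup_{\delta(x)\to0}v(x)\leq2C$. Thus $Z\coloneqq F-v$ is subharmonic in $\Omega$, and
\begin{equation}\label{eq:Z}
|Z-F|\lesssim1\quad\text{and}\quad0\leq\Delta Z\lesssim\delta^{-2}\quad\text{near }\partial\Omega.
\end{equation}

\emph{Step 3: $Z$ is almost harmonic somewhere.} For $A\geq2$, let $\sigma$ be the exit time of
$$
O_A(x)\coloneqq\{x'\in\Omega:|x'-x|<A\delta(x),\ \delta(x')>\delta(x)/A\},
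$$
and put $\beta_A(x)\coloneqq\EX_xZ(X_\sigma)-Z(x)\geq0$. We claim that
\begin{equation}\label{eq:beta}
\liminf_{\delta(x)\to0}\beta_A(x)\leq(w-w_\Omega)\log A.
\end{equation}
Let $\beta>0$ be smaller than the left-hand side. Along a Brownian path, let $x_{j+1}$ be the exit point from $O_A(x_j)$. These points converge to the exit point $\xi$ from $\Omega$. The increments of $Z(x_j)$ are bounded, so almost surely $Z(x_j)\geq\beta j$ for large $j$. Also $\delta(x_j)\geq A^{-j}\delta(x_0)$. Therefore, with constants depending on $\Omega$ and $A$,
$$
\omega(B(x_j,2\delta(x_j)))\gtrsim\delta(x_j)^{n-2}g(x_j)\gtrsim\delta(x_j)^{n-1+w-\beta/\log A}.
$$
Given the path up to $x_j$, the event $|\xi-x_j|\leq A_0\delta(x_j)$ has probability at least $1/2$. By L\'evy's zero-one law, it occurs for infinitely many $j$. Hence $w_\Omega\leq w-\beta/\log A$, which proves \eqref{eq:beta}.

\emph{Step 4: the limit.} By \eqref{eq:beta} there are $A_k\to\infty$ and $x_k\in\Omega_k$ with $\beta_{A_k}(x_k)\to0$. We take $x_k$ so close to $\partial\Omega_k$ that, in $B(x_k,k\delta(x_k))$, the NTA conditions and \eqref{eq:Z} hold and $g$ is harmonic. Translate and rescale so that $x_k=0$, $\delta(x_k)=1$ and $g(x_k)=1$, and shift $Z$ by the corresponding constant. By the usual compactness of NTA domains \cite{KT}, along a subsequence the domains converge to an unbounded NTA domain $D$, and the Green functions converge to a positive harmonic function $g$ that vanishes on $\partial D$. By \eqref{eq:Z}, we may assume that the functions $Z$ converge locally uniformly in $D$ to a function $h$ satisfying \eqref{eq:balanced}. Finally, $\beta_{A_k}(0)$ is the integral of $\Delta Z$ against the Green function of $O_{A_k}(0)$ with pole at $0$. On each compact subset of $D$, these Green functions are bounded below for large $k$. So $\Delta h=0$.
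\end{proof}

\section{Windows in high dimensions}\label{sec:windows}

Let $D$, $g$, $h$ and $w$ be as in Proposition \ref{prop:blowup}. The goal of this section is the following estimate, in which $F$ is the function of Section \ref{sec:construction}.

\begin{proposition}\label{prop:gain}
For all large $m$ there exist an $m^{-3n}$-configuration $(E,U,V)$ in $\R^{n+m}$ and $r>0$ such that every $z\in\partial U$ has an $r$-admissible stopping time $\tau$ with
$$
\EX_zF(X_\tau)\leq C-c\sqrt m.
$$
\end{proposition}

In this section constants may depend on $D$, $g$ and $h$, but \emph{not on $m$}. Points of $\R^{n+m}$ are written $(x,y)$. We regard $g$, $h$ and $\delta=\dist(\cdot,\partial D)$ as functions on the NTA domain $\DD\coloneqq D\times\R^m$. The measure $\mu\coloneqq\Delta g$ is the product of a doubling measure on $\partial D$ and Lebesgue measure. If $v\geq0$ is harmonic in $\DD$ near a boundary point, vanishes on $\partial\DD$ and is extended by zero, then near that point
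\begin{equation}\label{eq:riesz}
\Delta v=(v/g)\,\mu.
\end{equation}
This follows from the continuity of $v/g$, since $ag\leq v\leq bg$ implies $a\mu\leq\Delta v\leq b\mu$.

\subsection{A single window}

Let $B^*\subset\R^n$ be a ball whose closure meets $\overline D$ at exactly one point $\xi$. Write its radius as $\sqrt m\,\ell$, and let $\eta\in\R^m$. Put
$$
s\coloneqq\frac{|y-\eta|}{\ell}-m,\qquad T(t)\coloneqq\{|x-\xi|<t\ell,\ |s|<t\},\qquad\RR\coloneqq B^*\times B(\eta,3m\ell).
$$
We call $T(1)$ the \emph{window} and $\RR$ the \emph{room}. A function is \emph{radial} if it depends only on $(x,s)$. We write $\bar v$ for the average of $v$ over the rotations of $y$ about $\eta$.

For the rest of this subsection we rescale so that $\ell=1$. Radial harmonic functions solve
$$
\operatorname{div}_{x,s}\big((1+s/m)^{m-1}\nabla_{x,s}v\big)=0.
$$
For bounded $s$, the coefficient and its logarithmic derivative are controlled independently of $m$. Moreover, $D\times\R$ is NTA. So, in the variables $(x,s)$ and for bounded $s$, we have the following.
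\begin{enumerate}
\item[(a)] Harnack's inequality holds for radial functions. Brownian motion follows a given curve of bounded length, to within a fixed error, with probability $\gtrsim1$.
\item[(b)] There is $c_1>0$ such that each $p\in\overline D\times\R$ has a companion $p'\in D\times\R$, with $|p'-p|\leq1/2$ and $\delta(p')\geq c_1$, with this property. If $v\geq0$ is radial and harmonic in the part of $\DD$ within distance $1$ of $p$, and vanishes on $\partial\DD$ there, then $(v/g)(p)\approx(v/g)(p')$.
\item[(c)] There is $A\geq2$ such that any $p,q\in\DD\cap T(t)$ are joined by a curve in $\DD\cap T(At)$, of length at most $At$, on which $\delta\geq\min\{\delta(p),\delta(q)\}/A$.
\end{enumerate}
Let $a$ be the companion of $(\xi,0)$. A point of $\DD\cap\partial T(3)$ is \emph{high} if $\delta\geq c_1/(2A)$ there. We define
$$
\GG\coloneqq\big(\DD\cap T(7A)\big)\cup T(1)\cup\RR,\qquad\phi\coloneqq\min\Big\{1,\Big(\frac{m+1}{m+s}\Big)^{m-2}\Big\},
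$$
and we let $\sigma$ be the first time at which the distance to $\partial\GG$ is $c_2\coloneqq c_1/(10A^2)$. The \emph{ring} of the window is $\partial\DD\cap T(5)\setminus T(3)$, and its \emph{hull} is the closure of $T(9A^2)\cup\RR$.

\begin{lemma}\label{lem:window}
The following hold for large $m$.
\begin{enumerate}
\item[(i)] Let $v\geq0$ be bounded, radial and harmonic in $\GG\cup(\DD\cap T(9A^2))$. Suppose that $v$ vanishes quasi-everywhere on the part of the boundary of this set that lies outside $\DD$. Let $\Theta=v(a)/g(a)$. Then $v\approx\Theta g$ in $\DD\cap\overline{T(7A)}\setminus T(3)$, and $v\lesssim\Theta g(a)\phi$ in $\GG$.
\item[(ii)] From a point of $\DD\cap\partial T(5)$, the probability of hitting $\partial T(3)$ before leaving $\DD\cap T(9A^2)$ is comparable to the probability of doing so at a high point.
\item[(iii)] From a high point $p$, Brownian motion leaves $\DD$ through the ring with probability $\gtrsim1$, and $\EX_p\log\phi(X_\sigma)\leq-c\sqrt m$.
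\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion follows from (b) and Harnack's inequality along a curve from $p'$ to $a$. The maximum principle in $\GG$ then gives $v\lesssim\Theta g(a)$. In $\RR\cap\{s>1\}$ the function $\phi$ is harmonic, and a second application of the maximum principle gives $v\lesssim\Theta g(a)\phi$. In the rest of $\GG$ we have $\phi\approx1$.

(ii) Both probabilities are radial harmonic functions that vanish on $\partial\DD$ near $\partial T(5)$. At the companion of a point of $\partial T(5)$ both are comparable to $1$, because a path that follows the curve (c) to $a$ hits $\partial T(3)$ at a high point. Now apply (b).

(iii) For the first assertion, let the path go to $a$, then move to $s=4$, and then head for an exterior ball of $D$ inside $B(\xi,1)$.

For the second, let $e$ be the inner unit normal of $B^*$ at $\xi$. With probability $\gtrsim1$, and before time $\sigma$, the path goes to $a$ and then through the window to within $1/10$ of the point $x=\xi+e/2$, $s=0$. Restart the clock there. The motions in $x$ and in $y$ are independent. With probability $\gtrsim m^{-1/2}$, the first one reaches the ball $\frac12B^*$ before coming within $c_2$ of $\partial B^*$, and then stays in $\frac34B^*$ for time $m$.

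For the second motion, $|y_t-\eta|^2-2mt$ is a martingale whose variance at time $m$ is $O(m^3)$. So, with probability tending to $1$, we have $|y_t-\eta|\leq2m$ for $t\leq m$ and $|y_m-\eta|\geq1.7m$. After that, the probability of ever returning to radius $1.5m$ is at most $(15/17)^{m-2}$. Altogether, with probability $\gtrsim m^{-1/2}$ we have $|y_\sigma-\eta|\geq1.5m$, and hence $\log\phi(X_\sigma)\leq-m/3$. Since $\log\phi\leq0$ everywhere, we are done.
\end{proof}

\subsection{Placing the windows}

Assume that $0\in\partial D$, and set
$$
Y\coloneqq[0,m^2]^m,\qquad\CC(t)\coloneqq\{|x|<t,\ \dist(y,Y)<m+t\}.
$$
We start from
$$
E_0\coloneqq\overline{\CC(5)}\setminus\DD,\qquad U\coloneqq\CC(6),\qquad V\coloneqq\CC(7),
$$
and we let $u_0$ be the corresponding function $u$. The set $V$ lies in a cube $Q$ of side $m^2+3m$, and $|E_0|\gtrsim m^{-2n}|Q|$. Fix a closed ball $B_0\subset D\cap B(0,1)$, and put
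$$
\Sigma\coloneqq B_0\times\{\dist(y,Y)\leq m\},\qquad\Gamma\coloneqq\partial\DD\cap\CC(1),\qquad O\coloneqq\DD\cap\CC(2).
$$
As $Y$ is convex, $0\leq\Delta\dist(\cdot,Y)\leq m/\dist(\cdot,Y)$ outside $Y$. Thus, while it exceeds $m/2$, the process $\dist(y_t,Y)$ is a one-dimensional Brownian motion with a drift in $[0,2]$. It is independent of $x_t$. Steering the two processes for a bounded time, we see that each of the following events has probability $\gtrsim1$:
\begin{itemize}
\item from $V\setminus U$, reaching $\partial V$ before $E_0$;
\item from $\partial U$, reaching $\Sigma$ without leaving $V$ or coming within a fixed distance $c_3$ of $E_0$;
\item from $\Sigma$, leaving $O$ through $\Gamma$.
\end{itemize}
For the second event, first bring $x$ to $B_0$ and then lower $\dist(y,Y)$. If $|x|=6$, use a curve that runs along this sphere and then inside $D$.

We also have
\begin{equation}\label{eq:u0}
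u_0\lesssim g\quad\text{in }\DD\cap\CC(3).
\end{equation}
Indeed, given $(x,y)$ in this set, choose $\eta\in Y$ with $|y-\eta|<m+3$. Then $u_0$ is at most the probability of leaving $B(0,5)\times B(\eta,m+5)$ before $\DD$. This probability is radial and nondecreasing in $|y-\eta|$, and (b) bounds it by $Cg(x)$ when $|y-\eta|=m+3$.

Now fix $m$, and let $\varepsilon>0$. We choose finitely many windows whose hulls are disjoint, lie in $\CC(1)$, have diameter less than $\varepsilon$, and cover $\Gamma$ up to $\mu$-measure $\varepsilon$. To see that this is possible, let $x^*$ be the center of an exterior ball of $D$ and let $\xi\in\partial D$ be a nearest point. The ball with diameter $[x^*,\xi]$ can serve as $B^*$. Hence every ball $B\subset\R^{n+m}$ centered on $\partial\DD$ contains a hull of measure at least $c(m)\mu(B)$. Given finitely many hulls, cover half of the rest of $\Gamma$ by finitely many small disjoint balls that avoid them, and place a hull in each ball. The uncovered measure decreases geometrically when this is repeated.

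We index the windows and the associated objects by $j$, and we define
$$
E\coloneqq E_0\setminus\bigcup_j\big(T_j(1)\cup\RR_j\big).
$$
Let $u\geq u_0$ be the function of $(E,U,V)$. For large $m$ and small $\varepsilon$, this is an $m^{-3n}$-configuration. Let $\omega^z$ be the harmonic measure of $\DD$, and let
$$
\Gamma'\coloneqq\partial\DD\cap\overline{\CC(2)}\setminus\textstyle\bigcup_jT_j(3).
$$
This set contains all the rings.

\begin{lemma}\label{lem:small}
If $\varepsilon$ is small enough, depending on $m$, then the following hold for all $z\in\Sigma$.
\begin{enumerate}
\item[(i)] Brownian motion from $z$ leaves $O$ through a window with probability $\gtrsim1$.
\item[(ii)] We have $u\lesssim g$ on $\DD\cap\partial\CC(2)$, and $\int_{\Gamma'}(u/g)\,d\omega^z\lesssim1$.
\item[(iii)] Let $H\geq0$ be bounded and harmonic in $\DD\setminus\overline{T_j(5)}$ and vanish on $\partial\DD\setminus\overline{T_j(5)}$. Then $\frac12\bar H(z)\leq H(z)\leq2\bar H(z)$, where the average is taken about $\eta_j$.
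\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:riesz}, the exit distribution of $O$ has a density with respect to $\mu$ on $\overline\Gamma$, and this density is uniformly continuous, uniformly in $z\in\Sigma$. The closed room meets $\partial\DD$ in a $\mu$-null set. So, by doubling in $x$ and the bound $(1+s/m)^{m-1}\approx1$, each window carries a proportion $\gtrsim1$ of the $\mu$-measure of its hull. Thus the probability in (i) is at least a constant times that of leaving through $\Gamma$, up to an error that tends to $0$ with $\varepsilon$.

(ii) The set $E_0\setminus E$ lies within distance $\varepsilon$ of $\Gamma$, and a Brownian path that hits $\overline\Gamma$ enters the interior of $E_0$ immediately. Hence $u\to u_0$ boundedly and almost everywhere as $\varepsilon\to0$, and the positive measures $\Delta u$ converge weakly to $\Delta u_0$. By the boundary Harnack principle in $\R^{n+m}$, $(u-u_0)/g\to0$ uniformly on $\DD\cap\partial\CC(2)$. With \eqref{eq:u0}, this gives the first assertion.

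Write $\omega^z=k_z\mu$, and extend $k_z$ to a nonnegative function on $\R^{n+m}$, jointly continuous with $z\in\Sigma$. Let $0\leq\chi\leq1$ be continuous, supported in $\CC(3)$ and equal to $1$ on $\CC(2)$. By \eqref{eq:riesz} and \eqref{eq:u0}, uniformly in $z\in\Sigma$,
$$
\int_{\Gamma'}\frac ug\,d\omega^z\leq\int\chi k_z\,d(\Delta u)\longrightarrow\int\chi k_z\,d(\Delta u_0)=\int\chi\,\frac{u_0}g\,d\omega^z\lesssim1.
$$

(iii) Suppose that this fails along a sequence $\varepsilon\to0$. We may assume that the hulls shrink to a point $(\xi,\eta)\in\overline\Gamma$. Normalize $H$ at a fixed point of $\Sigma$. By the boundary Harnack and maximum principles, a subsequence converges locally uniformly in $\DD$ to a positive harmonic function that vanishes on $\partial\DD\setminus\{(\xi,\eta)\}$ and is bounded away from $(\xi,\eta)$. This function is unique up to a multiple, so it is invariant under the rotations about $\eta$. Then $H/\bar H\to1$ uniformly on $\Sigma$, a contradiction.
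\end{proof}

\subsection{The stopping time}

\begin{proof}[Proof of Proposition \ref{prop:gain}]
Fix $\varepsilon$ as in Lemma \ref{lem:small}, and let first $z\in\Sigma$. For small $r>0$, let $\tau_1$ be the first time at which the path leaves $O$, hits some $\partial T_j(3)$, or reaches $\{\delta=r\}$. If $X_{\tau_1}$ is a high point of the $j$-th window, continue until the subsequent time $\sigma_j$, call this time $\tau$, and put
$$
\Xi\coloneqq\frac{u(X_\tau)}{g(a_j)\phi_j(X_\tau)},\qquad L\coloneqq\log\phi_j(X_\tau).
$$
Otherwise put $\tau\coloneqq\tau_1$, $\Xi\coloneqq(u/g)(X_\tau)$ and $L\coloneqq0$. For small $r$, the time $\tau$ is $r$-admissible. In both cases,
\begin{equation}\label{eq:split}
F(X_\tau)\leq h(X_{\tau_1})+\log\Xi+L+C.
\end{equation}
In the second case this follows from \eqref{eq:balanced} and $\dist(\cdot,E)\geq\delta$. In the first, $\dist(X_\tau,E)\geq c_2\ell_j$, while $h(X_{\tau_1})=\log g(a_j)-(1+w)\log\ell_j+O(1)$ by \eqref{eq:balanced}.

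Since $h$ is harmonic, $\EX_zh(X_{\tau_1})=h(z)\leq C$, however small the windows are. For the other two terms we may take $r=0$. Indeed, $u/g$ is continuous on $\overline O\setminus\bigcup_jT_j(3)$, so $\EX_z\Xi$ and $\EX_zL$ converge as $r\to0$ by dominated convergence. They are bounded harmonic functions of $z$ near $\Sigma$, so the convergence is uniform on $\Sigma$.

By Lemma \ref{lem:small}(i), $X_{\tau_1}$ lies on some $\partial T_j(3)$ with probability $\gtrsim1$. This happens during an excursion that starts on $\partial T_j(5)$ and stays in $T_j(9A^2)$, where there is no other window. By Lemma \ref{lem:window}(ii), $X_{\tau_1}$ is therefore high with probability $\gtrsim1$. Lemma \ref{lem:window}(iii) now gives
\begin{equation}\label{eq:L}
\EX_zL\leq-c\sqrt m.
\end{equation}

Next we show that $\EX_z\Xi\lesssim1$. The paths that do not stop at a window contribute $O(1)$, by Lemma \ref{lem:small}(ii). Fix $j$, and let $\bar u$ be the average of $u$ about $\eta_j$. Lemma \ref{lem:window}(i) applies to $\bar u$, with some constant $\Theta_j$. Let $P_j(z)$ be the probability of hitting $\partial T_j(3)$ before leaving $\DD$. Let $H_j(z)$ be the expectation of $\Xi$ on this event, when $\partial\CC(2)$ and the other windows are ignored in the definition of $\tau$. The $j$-th window contributes at most $H_j(z)$ to $\EX_z\Xi$. By rotation invariance, $\bar H_j$ is the same expectation with $\bar u$ in place of $u$. So Lemmas \ref{lem:small}(iii) and \ref{lem:window}(i) give
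$$
H_j(z)\leq2\bar H_j(z)\lesssim\Theta_jP_j(z).
$$
Let $\Gamma_j$ be the $j$-th ring. By Lemma \ref{lem:window}(ii) and (iii), $P_j(z)\lesssim\omega^z(\Gamma_j)$. Using Lemmas \ref{lem:window}(i) and \ref{lem:small}(iii) once more,
$$
\Theta_jP_j(z)\lesssim\int_{\Gamma_j}\frac{\bar u}g\,d\omega^z\leq2\int_{\Gamma_j}\frac ug\,d\omega^z.
$$
The rings are disjoint subsets of $\Gamma'$, so the sum over $j$ is $O(1)$ by Lemma \ref{lem:small}(ii). Thus $\EX_z\Xi\lesssim1$.

By \eqref{eq:split}, \eqref{eq:L} and Jensen's inequality, for small $r$ we have $\EX_zF(X_\tau)\leq C-c\sqrt m$ for all $z\in\Sigma$.

Finally, from $z\in\partial U$, run the path until it reaches $\Sigma$, reaches $\partial V$, or comes within $c_3$ of $E_0$. In the first case, which has probability $\gtrsim1$, continue as above. In the other two cases stop, and note that $F\leq C$ there because $u\leq1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:approx}}\label{sec:proof}

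\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be the supremum of $w_\Omega$ over the bounded $M$-NTA domains of $\R^n$. We must find $N>n$ with $w<w_N$. If $n=2$, then $w\leq0<w_3$ by \cite{JW,Wol}. If $w<w_n$, any $N>n$ works. So let $n\geq3$ and $w=w_n\in(0,1)$. Then Proposition \ref{prop:blowup} applies, and hence so does Proposition \ref{prop:gain}. Take $m$ so large that
$$
C-c\sqrt m\leq-600\,n\log m.
$$
Proposition \ref{prop:iterate}, with $N=n+m$ and $\theta=m^{-3n}$, gives a domain in $\R^N$ whose excess is greater than $w$.
\end{proof}

For the second theorem we use \cite[Theorem 1.3]{CS}: for $n\geq3$, the number $n-b_n$ is the supremum of the dimensions of the equilibrium measures of nonpolar self-similar sets with strong separation whose equilibrium measure is exact dimensional. This result is not needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
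For $n=2$ take a disc. Let $n\geq3$ and $0<w<w_n$. Choose a self-similar set $K\subset B(0,1)$ as above, whose equilibrium measure $\nu$ has exact dimension $n-1+w'$ with $w'>w$. Let $B$ be a closed unit ball whose center has norm $4$. Then $E=K\cup B$, $U=B(0,6)$ and $V=B(0,7)$ form a $\theta$-configuration for some $\theta$. Let $\tau$ be the first time at which the path leaves $V$, comes within $1/2$ of $B$, or comes within $r$ of $K$. In the first two cases $F(X_\tau)\leq2\log2$. The third case has probability bounded below independently of $r$, and there $F(X_\tau)\leq2\log(1/r)$.

By self-similarity, $K$ satisfies the capacity density condition. Let $q$ be the probability of never hitting $K$. It is subharmonic, it vanishes on $K$, its Laplacian is a multiple of $\nu$, and $u\lesssim q$. By Jensen's formula, for $\nu$-almost every $\xi$,
$$
\sup_{B(\xi,t)}u\lesssim\int_0^{2t}\frac{\nu(B(\xi,\rho))}{\rho^{n-1}}\,d\rho=t^{1+w'+o(1)}\quad\text{as }t\to0.
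$$
The hitting distribution of $K$ is absolutely continuous with respect to $\nu$. Moreover, for fixed $\kappa>0$, a path at distance $r$ from $K$ hits $K$ before moving a distance $r^{1-\kappa}$ with probability tending to $1$. Hence, in the third case,
$$
F(X_\tau)\leq-\tfrac12(w'-w)\log(1/r)
$$
outside an event whose probability tends to $0$ with $r$. By Harnack's inequality these estimates are uniform in $z\in\partial U$, so $\sup_{z\in\partial U}\EX_zF(X_\tau)\to-\infty$. Proposition \ref{prop:iterate} gives a bounded NTA domain in $\R^n$ with excess greater than $w$.
\end{proof}

\end{document}
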